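# Collinearity testing with only one set on a curve, and faster tests for polynomial vanishing on Cartesian products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A,B,C$ be sets of $n$ points in the plane. Aronov, Ezra and Sharir showed that, if $B$ and $C$ both lie on algebraic curves, then $O(n^{28/15+\varepsilon})$ constant-degree sign tests decide whether a given polynomial vanishes somewhere on $A\times B\times C$. They left open whether collinearity can be tested subquadratically when only $C$ lies on a curve. We show that it can. We also lower their exponent $28/15$ to $11/6$, and to $3/2$ for collinearity when the curves are lines. We lower their exponent $24/13$ for two equations to $11/6$, and to $9/5$ for complex polynomials and for systems with finite fibres.

## 1. Introduction

We use the algebraic decision-tree model of Aronov, Ezra and Sharir [AES]. A *test* returns the sign of a polynomial of bounded degree in a bounded number of input coordinates, and only tests are counted. Our algorithms are randomized and always correct. As in [AES], the bounds hold in expectation. We write $O^*(f)$ for $O(fn^\varepsilon)$, where $\varepsilon>0$ is arbitrary. The constants, including the degree and arity of the tests, may depend on $\varepsilon$.

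**Previous results.** Barba et al. [B+] showed that $O^*(n^{12/7})$ tests suffice for one polynomial equation when all three sets are one-dimensional. When at least one set is planar, the best bounds we know of are those of [AES], listed below. For collinearity with only one set on a curve, nothing better than the classical $O(n^2)$ was known, and [AES] explicitly leaves this case open. The later $O^*(n^{60/31})$ bound for segment concurrency [A+] also restricts two of the three sets. The decision trees of Kane, Lovett and Moran [KLM] and the recent subquadratic 3SUM algorithm [AV] concern linear equations.

| Problem | Previous bound | This paper |
|---|---|---|
| Collinearity, only $C$ on a curve | $O(n^2)$ | $O^*(n^{79/40})$ |
| Collinearity, only $C$ on a line | $O(n^2)$ | $O^*(n^{37/19})$ |
| One equation, $B$ and $C$ on curves | $O^*(n^{28/15})$ | $O^*(n^{11/6})$ |
| Collinearity, $B$ and $C$ on lines or hyperplanes | $O^*(n^{28/15})$ | $O((n\log n)^{3/2})$ |
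| Two equations, under the hypotheses of [AES] | $O^*(n^{24/13})$ | $O^*(n^{11/6})$ |
| One complex equation; complex collinearity on curves | $O^*(n^{24/13})$ | $O^*(n^{9/5})$ |

**Theorem 1.** Let $A,B\subset\mathbb R^2$ be arbitrary and let $C$ lie on a fixed algebraic curve. Then $O^*(n^{79/40})$ tests decide whether $A\times B\times C$ contains a collinear triple. If the curve is a line, $O^*(n^{37/19})$ tests suffice.

**Theorem 2.** Fix a semialgebraic set $V\subset\mathbb R^2\times\mathbb R\times\mathbb R$. For $A\subset\mathbb R^2$ and $B,C\subset\mathbb R$, the whole set $V\cap(A\times B\times C)$ can be determined with $O^*(n^{11/6})$ tests.

Here "determined" means implied by the outcomes of the tests. An algebraic curve is a union of $O(1)$ graphs over the coordinate axes, so Theorem 2 covers sets $B,C$ on arbitrary fixed algebraic curves. It improves the main theorem of [AES] (Theorem 4.4).

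**Theorem 3.** Let $F(a,b,c)=h_0(a)+h_1(a)b+h_2(a)c+h_3(a)bc$, where the $h_i$ are fixed polynomials on $\mathbb R^d$. For $A\subset\mathbb R^d$ and $B,C\subset\mathbb R$, all signs of $F$ on $A\times B\times C$ can be determined with $O((n\log n)^{3/2})$ tests. The same bound holds for collinearity in $\mathbb R^d$ when $B\subset H_1\setminus H_2$ and $C\subset H_2\setminus H_1$ for hyperplanes $H_1,H_2$.

Let $V\subset(\mathbb R^2)^3$. The *$c$-fibre* of a triple $(a,b,c)\in V$ is $\{z:(a,b,z)\in V\}$, and the other two fibres are defined likewise. The triple is *rigid* if all three fibres are finite.

**Theorem 4.** Fix a semialgebraic set $V\subset(\mathbb R^2)^3$, and let $A,B,C\subset\mathbb R^2$.

1. $O^*(n^{9/5})$ tests decide whether $A\times B\times C$ contains a rigid triple of $V$.
2. For any fixed $H\in\mathbb C[x,y,z]$ and $A,B,C\subset\mathbb C$, $O^*(n^{9/5})$ tests decide whether $H$ has a zero in $A\times B\times C$.
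3. Suppose that, for each $c\in C$, only $O(1)$ points $a\in A$ give an infinite $b$-fibre, only $O(1)$ points $b\in B$ give an infinite $a$-fibre, and the triples $(a,b,c)\in V$ with infinite $c$-fibre form a set of dimension at most one. Then $O^*(n^{11/6})$ tests decide whether $V$ meets $A\times B\times C$.

The hypotheses of part 3 follow from assumptions (i) and (iii) of [AES, Theorem 5.3]. Collinearity testing for three unrestricted sets remains open.

**Methods.** All four proofs use blocking and Fredman's trick, as in [Fr, GP, B+, AES].

For Theorem 1, the key point is that one-dimensionality of $C$ alone forces many subproblems to share the same small part of $C$. We can therefore afford very expensive preprocessing of that part.

Theorem 2 combines the scheme of [AES] with the use of lens cutting in range searching, due to [AgES, CCZ]. Theorem 3 applies [KLM] to logarithms of differences.

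Theorem 4 replaces sorting by a search that needs only constant-factor approximations. This removes one dimension from each side of the underlying point-location problem.

## 2. Conventions and known tools

Duplicates within each input set are removed by sorting. All collections below have size $n^{O(1)}$, and we ignore rounding.

A number, point, polynomial or semialgebraic set is *local* if it is defined by a first-order formula of bounded length from boundedly many input coordinates. By quantifier elimination, a bounded-length statement about boundedly many local objects can be decided with $O(1)$ tests. By semialgebraic choice, a nonempty local set contains a local point. See [BPR] for these facts and for cylindrical decomposition. In our recursions, each node defines its partition from a fresh bounded-size sample, so definitions are nested only to bounded depth.

We write $Z(P)$ for the real zero set of $P$, and use the following results.

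**(F1) Sampling** [HW]. Semialgebraic sets of bounded complexity have bounded VC-dimension. With probability at least $1/2$, a random sample of size $O(\delta^{-1}\log\delta^{-1})$ from a finite set $X$ meets every such set that contains more than $\delta|X|$ points of $X$. Likewise, a sample of size $O(\delta^{-2}\log\delta^{-1})$ approximates, within $\delta$, the fraction of $X$ in every such set.

**(F2) Polynomial partitions.** For finite $X\subset\mathbb R^2$, there is $P\neq0$ of degree $O(D)$ such that each component of $\mathbb R^2\setminus Z(P)$ contains at most $|X|/D^2$ points of $X$ [GK]. For $N$ zero sets of nonzero bounded-degree polynomials in $\mathbb R^d$, there is $P\ne0$ of degree at most $D$ such that each of the $O(D^d)$ components of $\mathbb R^d\setminus Z(P)$ meets $O(N/D)$ of them [Gu].

**(F3) Counting.** A bounded number of polynomials of degree $O(D)$ cut a $k$-dimensional semialgebraic set of bounded complexity into $O(D^k)$ connected sign-invariant pieces [BB]. A family of $n^{O(1)}$ bounded-degree polynomials in $O(n)$ variables has $2^{O(n\log n)}$ sign patterns [BPR].

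**(F4) Lens cutting** [SZ, Theorem 1.2]. Any $M$ bounded-degree algebraic arcs with finite pairwise intersections can be cut into $O^*(M^{3/2})$ pieces, any two of which meet at most once.

**(F5) Low-crossing orders** [CW]. Consider a family of subsets of a $k$-element set, such that any $t$ members divide the elements into $O(t^2)$ classes. Then the elements can be ordered so that every member is a union of $O^*(\sqrt k)$ intervals.

**(F6) Monomial comparisons.** Let $\mathcal H\subset\{-w,\dots,w\}^k$. By [KLM], all signs $\langle h,x\rangle$, $h\in\mathcal H$, can be determined from $O(k\log(kw)\log|\mathcal H|)$ sign queries of the forms $\langle h,x\rangle$ and $\langle h-h',x\rangle$.

We apply this to the logarithms of $k$ positive local numbers, taking for $\mathcal H$ all integer vectors of bounded $\ell_1$-norm. Each query then compares two products of boundedly many local numbers. Hence $O(k\log^2n)$ tests decide *all* comparisons between monomials in these numbers that have boundedly many factors and rational exponents of bounded height.

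We also use two standard constructions.

**(P) Partition step.** Suppose we are given $N$ local sets of dimension less than $d$ in $\mathbb R^d$, and a constant $D$. Each set lies in the zero set of a nonzero polynomial of bounded degree. Apply (F2) to a bounded-size random sample, check the result, and repeat if necessary. By (F1), $O(N)$ expected tests produce a local polynomial $P$ each of whose $O(D^d)$ *cells* (the components of the complement of $Z(P)$) meets $O(N/D)$ of the sets. The last two implied constants do not depend on $D$. The set $Z(P)$ is a union of $O_D(1)$ local pieces, each parametrized by $d-1$ of the coordinates.

**(C) Cutting.** An *arc* is the graph of a continuous semialgebraic function on an open interval. Given $M$ local arcs with finite pairwise intersections and $r\le M$, take a random sample $R$ of $O(r\log M)$ arcs. Vertical decomposition partitions the complement of $\bigcup R$ into $O^*(r^2)$ *trapezoids*
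$$\{(x,y):x\in I,\ \phi^-(x)<y<\phi^+(x)\},\qquad \phi^\pm\in R\cup\{\pm\infty\},$$
where $I$ is an interval, possibly a single point. By (F1), after $O(1)$ expected trials each trapezoid meets at most $M/r$ arcs.

Sort the abscissae of all endpoints and of all intersections with sample arcs. Compare each arc with each sample arc between their consecutive intersections. These $O^*(Mr)$ tests give the position of every arc relative to every sample arc over every abscissa. Hence they give the trapezoids and the arcs meeting each one.

## 3. Three basic lemmas

The first lemma is a version of the product partitions of [AES], which build on work of Solymosi and de Zeeuw. We prove it because we need it for semialgebraic sets and, in case (a), with no condition on the fibres.

**Lemma 5.** Let $X\subset\mathbb R^2$ and $Y$ consist of at most $m$ local points each, and let $1\le g\le m$. Consider either of two settings.

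- **(a)** $Y\subset\mathbb R$, and a query is any local set $E\subset\mathbb R^2\times\mathbb R$.
- **(b)** $Y\subset\mathbb R^2$, and a query is a local set $E\subset\mathbb R^2\times\mathbb R^2$ that is the graph of a partial injection.

With $O^*(m)$ tests we can partition $X$ and $Y$ into blocks so that the following holds. For each query $E$, $O^*(m/g)$ tests produce $O^*(m/g)$ *active* pairs of blocks and determine membership in $E$ on all other pairs of blocks.

The blocks of $X$ have size at most $g$. The blocks of $Y$ consist of at most $\sqrt{mg}$ consecutive elements in case (a), and have size at most $g$ in case (b).

*Proof.* Fix a large constant $D$. Given a finite planar set $R$, take a square-free polynomial $P$ from (F2). Mark the singular points of $Z(P)$, and $O(D^2)$ further points, as vertices. This subdivides the plane into $O(D^2)$ cells: vertices, smooth open edges, and faces. We can arrange that each edge and face contains at most $|R|/(2D^2)$ points of $R$.

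Apply this to a bounded-size random sample of $X$, and check the result. After $O(1)$ expected trials we have a local subdivision in which each edge and face contains at most $|X|/D^2$ points of $X$. In case (b), do the same for $Y$, with a polynomial $Q$. In case (a), subdivide $\mathbb R$ into $O(D)$ points and open intervals, each interval containing at most $|Y|/D$ points.

Say that a set *splits* a cell if it meets the cell without containing it. We claim that $E$ splits $O(D^2)$ products $\sigma\times\tau$ of cells, with a constant independent of $D$.

*Case (a).* First, a planar set of bounded complexity splits only $O(D)$ cells $\sigma$. To see this, let $q$ be an irreducible factor of one of its defining polynomials. By (F3), $Z(q)$ meets $O(D)$ faces. If $q\nmid P$, it meets $O(D)$ edges by Bézout's theorem. If $q\mid P$, it splits no edge, because edges avoid singular points.

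Now take a cylindrical decomposition for $E$. It has $O(1)$ base cells in the plane, each carrying $O(1)$ continuous section functions $\varphi$. If $E$ splits $\sigma\times\tau$, then either a base cell splits $\sigma$, or $\sigma$ lies in a base cell and some $\varphi(\sigma)$ meets $\tau$.

The first alternative accounts for $O(D)\cdot O(D)$ pairs. In the second, either $\varphi(\sigma)\subseteq\tau$, which holds for $O(1)$ cells $\tau$ per $\sigma$, or $\varphi^{-1}(\tau)$ splits $\sigma$, which holds for $O(D)$ cells $\sigma$ per $\tau$. The total is $O(D^2)$.

*Case (b).* By injectivity, $E$ meets $O(D^2)$ products that have a vertex as a factor. Divide $E$ into four sets according to which of $P(x)$ and $Q(y)$ vanish. Since $\dim E\le2$, these sets have $O(D^2)$ components by (F3).

Delete the $O(D^2)$ points of $E$ that lie over vertices. Each affected set projects continuously and injectively into $Z(P)$ or $Z(Q)$. Deleting a point therefore increases the number of components by at most the number of half-branches of that curve at the image of the point. These numbers sum to $O(D^2)$. Each remaining component lies in a single product $\sigma\times\tau$. This proves the claim.

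Finally, subdivide $X$ and $Y$ recursively to depth $j=\lceil\log_{D^2}(m/g)\rceil$. The leaves are the blocks, and they have the stated sizes. For a query, descend both trees simultaneously, following only the products split by $E$. This visits $(O(D^2))^j$ pairs of nodes at $O(1)$ tests each, which is $O^*(m/g)$ for large $D$. ∎

The next lemma is Meiser's point-location method, in the order-type form of [A+].

**Lemma 6.** Fix $k$. Suppose that local vectors $v_1,\dots,v_M$ span $\mathbb R^k$, and that the signs of all their $k\times k$ determinants are known. For any local $h\in\mathbb R^k$, all signs $\langle h,v_i\rangle$ can be determined with $O(\log M)$ tests.

*Proof.* Assume $h\ne0$. Let $R$ consist of a basis chosen from the $v_i$ and a bounded-size random sample of the undecided vectors. The cone
$$\{x:\operatorname{sign}\langle x,v\rangle\in\{0,\operatorname{sign}\langle h,v\rangle\}\text{ for all }v\in R\}$$
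is pointed. So $h$ is a positive combination of at most $k$ of its extreme rays, which we find with $O(1)$ tests.

Each such ray is spanned by plus or minus the cross product of $k-1$ vectors of $R$. Thus the sign of every $v_i$ on it is a known determinant sign. These signs decide $\langle h,v_i\rangle$ unless both $+$ and $-$ occur. The vectors for which both occur form a set of bounded complexity that misses $R$. By (F1), the number of undecided vectors halves with probability at least $1/2$. ∎

The third lemma is the point-enclosure bound of [AAEZ]. We include the short proof in our model.

**Lemma 7.** Given $N$ local sets and $M$ local points in $\mathbb R^d$, where $d\ge1$, all memberships can be determined with $O^*(N^d+M)$ tests. For $n$ sets and $n$ points in the plane, $O^*(n^{3/2})$ tests suffice.

*Proof.* For $d=1$, sort. For $d>1$, it suffices to find the signs of $O(N)$ nonzero polynomials. Apply (P) to their zero sets. Handle the points on $Z(P)$ by induction on $d$. In each cell, a polynomial whose zero set misses the cell has constant sign, and we recurse on the other polynomials.

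At depth $i$ there are $(O(D^d))^i$ nodes, each with at most $N_i=N(O(1/D))^i$ polynomials. A node costs $O^*(N_i^{d-1})$, plus $O^*(1)$ per point, and each point visits $O(\log N)$ nodes. For large $D$, the total is $O^*(N^d+M)$.

For the last statement, divide the sets into $\sqrt n$ groups of size $\sqrt n$. ∎

## 4. Only one set on a curve: proof of Theorem 1

We may assume that $A,B,C$ are pairwise disjoint, since otherwise the answer is yes. After splitting the curve into $O(1)$ pieces, we have $C=\gamma(T)$, where $\gamma$ is an injective semialgebraic map and $T\subset\mathbb R$. Triples on a vertical line are found by sorting.

Let $g$ be a parameter and put $m=g^3$. Divide $T$ into $n/m$ *windows* of $m$ consecutive elements.

**Step 1: subproblems that share windows.** Dualize each point $(x,y)$ to the line $\{(\mu,\nu):\nu=y-\mu x\}$. Apply (C) to the $3n$ dual lines with $r=3n/m$. For each sampled point, check by angular sorting whether it belongs to a collinear triple of $A\times B\times C$. These steps cost $O^*(n^2/m)$ tests.

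Suppose no triple has been found. Then the line through a collinear triple contains no sampled point, since that point could replace one member of the triple. Its dual point therefore lies in a trapezoid, which is met by all three dual lines.

Each trapezoid meets at most $m$ dual lines. The real parameters $t$ for which the dual of $\gamma(t)$ meets a given trapezoid form $O(1)$ intervals. Each of these intervals contains at most $m$ elements of $T$, so it meets at most two windows.

We are left with $O^*(n^2/m^2)$ subproblems $(A',B',T')$, where $|A'|,|B'|\le m$ and $T'$ is one of only $n/m$ windows.

**Step 2: searching.** In each subproblem, apply Lemma 5(a) to $A'$ and $T'$. The blocks of $A'$ have size at most $g$. The blocks of $T'$ consist of at most $\sqrt{mg}=g^2$ consecutive elements.

Write points in homogeneous coordinates. For each $b\in B'$, query the set
$$E_b=\{(a,t):\langle b,\ a\times\gamma(t)\rangle=0\}.$$
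The total number of tests, and the total number of active pairs, are both
$$O^*\!\left(\frac{n^2}{m^2}\cdot m\cdot\frac mg\right)=O^*(n^2/g).$$

To resolve an active pair of blocks, apply Lemma 6 with $h=b$ to its vectors $a\times\gamma(t)$, together with the standard basis of $\mathbb R^3$. This costs $O(\log n)$ tests, provided that we know the signs of all minors of every matrix with rows
$$a_1\times\gamma(t_1),\qquad a_2\times\gamma(t_2),\qquad a_3\times\gamma(t_3).\tag{1}$$
Here the $a_i$ lie in one block of $A'$, the $t_i$ lie in one block of $T'$, and repetitions are allowed.

**Step 3: computing the minors in advance.** Each subproblem contributes at most $mg^2=g^5$ triples $(a_1,a_2,a_3)$. Over all subproblems, there are $O^*(n^2/g)$ of them.

In a given window, the ranks of $t_1,t_2,t_3$ differ by less than $g^2$. So the window has only $O(mg^4)=O(g^7)$ relevant triples $(t_1,t_2,t_3)$, however many subproblems use it.

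Regard $(a_1,a_2,a_3)$ as a point of $\mathbb R^6$. For fixed $(t_1,t_2,t_3)$, the minors of (1) are $O(1)$ local polynomials on $\mathbb R^6$. Apply Lemma 7 once per window, to the points from *all* subproblems that use that window. With $d=6$, the cost of the whole algorithm is
$$O^*\!\left(\frac{n}{g^3}\,g^{7d}+\frac{n^2}{g}\right).\tag{2}$$
Taking $g=n^{1/40}$ gives $O^*(n^{79/40})$.

**The case of a line.** Suppose $C$ lies on a line $\ell$. If both $A$ and $B$ meet $\ell$, the answer is yes. Otherwise we may discard the points of $A\cup B$ on $\ell$.

Send $\ell$ to infinity by a projective map, so that $\gamma(t)=(1,t,0)$ and $a=(x,y,1)$, and use these coordinates in Steps 2 and 3. The rows of (1) become
$$(-t_i,\ 1,\ x_it_i-y_i).$$

A minor that avoids the last column depends only on the $t_i$. Every other minor of order at most two is a linear form in the four affine coordinates of two of the $a_i$. The full determinant is unchanged by a common translation of the $a_i$, because this adds a combination of the first two columns to the third. It is therefore a linear form in $(a_2-a_1,\ a_3-a_1)\in\mathbb R^4$.

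The sign of a linear form at $z\in\mathbb R^4\setminus\{0\}$ depends only on $z/\|z\|_\infty$, which lies on one of the eight three-dimensional facets of a cube. Treating each type of minor and each facet separately, we obtain (2) with $d=3$. Taking $g=n^{1/19}$ gives $O^*(n^{37/19})$. ∎

## 5. Two sets on curves: proof of Theorem 2

Bounds like the following are known on the real RAM [AgES, CCZ]. We give a proof that uses only our tests. Its last step is Fredman's halving argument [Fr], used in the manner of Chan and Zheng [CZ].

**Lemma 8.** Given $M$ local sets and $N$ local points in the plane, and $1\le r\le\min(M,\sqrt N)$, all memberships can be determined with
$$O^*\!\left(N+Mr+\frac{N^2}{r^2}+M^{3/2}+\frac{nNM}{r^3}\right)$$
tests.

*Proof.* **Reduction to arcs.** Factor the defining polynomials into normalized irreducible factors, and remove repeated factors by sorting their coefficient vectors. Outside $O(1)$ vertical lines, the zero set of each factor consists of $O(1)$ disjoint arcs.

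By sorting coordinates, we can locate all points relative to these vertical lines, and find the sign of the factor at points lying on them. It remains to decide whether each point lies above, on or below each of $O(M)$ arcs. These arcs have finite pairwise intersections by Bézout's theorem.

**Reduction to small matrices.** Apply (C), including the abscissae of the points in the sort. Locate each point among the sample arcs by binary search. This costs $O^*(Mr+N)$ tests. A point–arc pair remains undecided only if the point lies in a trapezoid and the arc passes through that trapezoid at the abscissa of the point.

Divide the points of each trapezoid, in order of abscissa, into groups of size at most $q=N/r^2$. There are $O^*(r^2)$ groups. For a group $G$, let $T_G$ be the partial matrix of answers to its undecided pairs. It has at most $e=O(qM/r)$ entries, and their positions are known.

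A *rectangle* is a full submatrix $G'\times\Gamma'$ on which one of the relations $>,\ge,<,\le$ between point and arc holds throughout. Its *weight* is $|G'|+|\Gamma'|$. A claimed rectangle can be checked with $O^*(|G'|+|\Gamma'|)$ tests: compute the upper or lower envelope of $\Gamma'$ [SA] and locate the points in it.

For a partial matrix $T$, let $w(T)$ be the least total weight of a collection of rectangles that determines all its entries. Always $w(T)=O(e)$.

**The true matrices have small weight.** We claim that
$$\sum_G w(T_G)=O^*(Mr+M^{3/2}+N^2/r^2).\tag{3}$$

For the analysis only, cut the arcs as in (F4), regarding cut points as one-point pieces. Let $\Delta_G$ be the part of the trapezoid of $G$ over the closed interval spanned by the abscissae of $G$. Clip the pieces to $\Delta_G$, obtaining $k_G$ connected pieces.

Each arc meets $\Delta_G$ in $O(1)$ components, and has at most two cut points over the ends of this interval. Apart from such cut points, each cut point is counted for at most one group. Hence
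$$\sum_Gk_G=O^*(Mr+M^{3/2}).$$

Store the $k_G$ pieces in a segment tree on the abscissae of $G$. Consider a node with $q'$ points and $k'$ pieces spanning them, and fix one of the four relations. The subsets of points defined by the pieces have VC-dimension at most two. Indeed, two points on a vertical line cannot be shattered. On three points with distinct abscissae, the two alternating patterns would force two pieces to meet twice.

By Sauer's lemma, any $t$ points divide the pieces into $O(t^2)$ classes. By (F5), the pieces can be ordered so that those related to any given point form $O^*(\sqrt{k'})$ intervals. Break these into dyadic intervals. Each dyadic interval, together with the points that use it, is a rectangle. The total weight is $O^*(k'+q'\sqrt{k'})$.

Summing over nodes and relations gives
$$w(T_G)=O^*(k_G+q\sqrt{k_G})=O^*(k_G+q^2),$$
and (3) follows.

**Finding the matrices.** Keep the formulas that define the points and arcs fixed, and let the $O(n)$ input coordinates vary. By (F3), there are $2^{O(n\log n)}$ possible tables of all point–arc relations, allowing "undefined" as an entry.

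Process the groups in turn, maintaining the tables that agree with the matrices found so far. If more than half of these tables predict the same fully defined matrix $T$ for the current group, check a minimum-weight collection of rectangles for $T$. If the check succeeds, then $T_G=T$, and the cost was $O^*(w(T_G))$.

If there is no such prediction, or if the check fails, test every entry. This costs $O^*(e)$ and eliminates at least half of the remaining tables. The true table always survives, so this happens $O(n\log n)$ times. The additional cost is $O^*(ne)=O^*(nNM/r^3)$. ∎

*Proof of Theorem 2.* By cylindrical decomposition, membership of $(a,b,c)$ in $V$ is determined by $O(1)$ predicates of $(a,b)$ and by the signs of $f(a,b)-c$ for $O(1)$ semialgebraic functions $f$. Extend each $f$ by zero to all of $\mathbb R^3$. Lemma 7 with $d=1$ handles the predicates. It remains to treat one function $f$.

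Apply Lemma 5(a) to $A$ and $B$ with $g=n^{1/6}$. There are at most $M=n^{7/6}$ ordered pairs $(a,a')$ in a common block, and at most $N=n^{19/12}$ such pairs $(b,b')$. Apply Lemma 8 with $r=n^{2/3}$ to the points $(b,b')$ and the sets
$$\{(y,y'):f(a,y)\le f(a',y')\}.$$
Its five terms have exponents $19/12,\ 11/6,\ 11/6,\ 7/4,\ 7/4$. We now know the sorted order of the values of $f$ on every pair of blocks.

For each $c\in C$, query the sets $\{f<c\}$ and $\{f>c\}$, and resolve each active pair by binary search. This costs $O^*(n^2/g)=O^*(n^{11/6})$ tests in total. ∎

## 6. Lines and hyperplanes: proof of Theorem 3

Divide $B$ and $C$ into blocks of $g$ consecutive numbers. Represent a number $t$ by the vector $(1,t)$, and add $(1,0)$ and $(0,1)$ to every block. Order tensor coordinates so that $(1,b)\otimes(1,c)=(1,b,c,bc)$. Then $F(a,b,c)$ is the inner product of this tensor with $(h_0(a),\dots,h_3(a))$.

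Write $[xy]=\det(x,y)$. For $x_i,y_i\in\mathbb R^2$,
$$\det(x_i\otimes y_i)_{i=1}^4=[x_1x_2][x_3x_4][y_1y_3][y_2y_4]-[x_1x_3][x_2x_4][y_1y_2][y_3y_4].$$
Indeed, the right side is linear in each $x_i\otimes y_i$, is alternating by the Plücker relation, and equals $1$ on the standard basis.

There are $O(ng)$ brackets within blocks. Test their signs, and apply (F6) to their nonzero absolute values. After $O(ng\log^2n)$ tests, we know the signs of all these determinants for every pair of blocks.

Fix $a\in A$ with $F(a,\cdot,\cdot)\not\equiv0$. Its zero set consists of at most two weakly monotone curves. It therefore meets only $O(n/g)$ of the boxes $I\times J$ spanned by pairs of blocks.

For each $I$, the $c$-axis divides into $O(1)$ local intervals according to the set of signs attained on $I\times\{c\}$. Locating their endpoints in $C$ identifies the boxes that meet the zero set, and gives the sign on all other boxes. On each box that meets the zero set, apply Lemma 6 with $k=4$.

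The total cost is $O(ng\log^2n+(n^2/g)\log n)$. Taking $g=\sqrt{n/\log n}$ proves the first statement.

For the second statement, choose homogeneous coordinates in which $H_1=\{x_0=0\}$ and $H_2=\{x_1=0\}$. Normalize $b=(0,1,b_2,\dots,b_d)$ and $c=(1,0,c_2,\dots,c_d)$. Then $a$ lies on the line $bc$ exactly when $a_k=a_1b_k+a_0c_k$ for $k=2,\dots,d$. The first statement determines all solutions of each of these equations, and we intersect the solution sets. ∎

## 7. Two equations: proof of Theorem 4

### 7.1 Constant-factor estimates

We maintain a *pool* of positive local numbers. A number $y$ is *estimated* if its sign is known and, when $y\ne0$, we know an expression $\mu$ with
$$1/K\le|y|/\mu\le K.$$
The expression must have bounded size and be built from pool elements by products, rational powers of bounded height, and maxima. The constant $K\ge1$ is also placed in the pool. In this subsection, *cost* means the number of tests plus the number of elements added to the pool.

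All semialgebraic functions are extended by zero where undefined, and they may have local parameters.

**Lemma 9.** For every semialgebraic function $\psi(z,y)$ with $y\in\mathbb R$, there are $O(1)$ semialgebraic functions of the forms $\chi(z)$ and $y-\xi(z)$ whose estimates at any point give an estimate of $\psi$ at that point.

*Proof.* Suppose first that $\psi$ is a polynomial. Its degree in $y$ is determined by the signs of its coefficients. Factor it as
$$\chi(z)\prod_l\bigl(y-\xi_l(z)-i\eta_l(z)\bigr),$$
with the roots in lexicographic order. The modulus of the $l$th factor is within a factor $\sqrt2$ of $\max(|y-\xi_l|,|\eta_l|)$. The sign of the product is determined by $\chi$ and the real factors.

For general $\psi$, partition the domain into $O(1)$ semialgebraic pieces. On each piece, we require that $\psi$ has constant sign and satisfies an equation $\sum_kP_k\psi^k=0$ whose polynomial coefficients never all vanish there. Where $\psi\ne0$, the two terms of largest modulus are nonzero and within a bounded factor of each other. Subdividing according to their indices $k,l$, we find that $|\psi|$ is within a bounded factor of $|P_k/P_l|^{1/(l-k)}$.

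The piece containing a point is determined by the signs of $O(1)$ polynomials. So the general case reduces to the polynomial case. ∎

**Peeling.** Suppose we want to estimate $y-\xi(u,x)$ for all $u\in U$ and $w=(x,y)\in W$, where $U$ and $W\subset\mathbb R^d$ are collections of local points. Apply (P) to the graphs of the functions $\xi(u,\cdot)$. Two kinds of pairs then reduce to dimension $d-1$.

- Suppose $w\in Z(P)$. On each of the $O_D(1)$ pieces of $Z(P)$, the function depends on $w$ through only $d-1$ coordinates.
- Suppose $w$ lies in a cell missed by the graph of $\xi(u,\cdot)$. The vertical segment from $w$ to this graph meets $Z(P)$. So one of the at most $D$ real roots $\theta_l(x)$ of $P(x,\cdot)$ gives a sum without cancellation:
$$y-\xi(u,x)=\bigl(y-\theta_l(x)\bigr)+\bigl(\theta_l(x)-\xi(u,x)\bigr).$$
For every $l$, estimate the first summand directly, by testing its sign and adding its modulus, if nonzero, to the pool. The second summand depends on $w$ only through $x\in\mathbb R^{d-1}$. Once it is estimated, the signs identify a suitable $l$, and the maximum of the two estimates is an estimate of the sum.

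All remaining pairs lie in $O(D^d)$ products $U_\sigma\times W_\sigma$, where $|U_\sigma|=O(|U|/D)$ and the $W_\sigma$ are disjoint.

**Lemma 10.** For $d\in\{1,2\}$ and $W\subset\mathbb R^d$, any semialgebraic function can be estimated on $U\times W$ at cost $O^*(|U|^d+|W|)$. In particular, cost $O^*(m^{3/2})$ suffices when $d=2$ and $|U|,|W|\le m$.

*Proof.* A function of $u$ alone costs $O(|U|)$. Proceed by induction on $d$. By Lemma 9, it suffices to treat $y-\xi(u,x)$. Peel, and recurse on the remaining products until $|U_\sigma|=O(1)$. At that point, estimate the values directly.

By induction, a node costs $O^*(|U_\sigma|+|W_\sigma|)$. Summing as in Lemma 7 gives the bound. Each pair is estimated at a single node from lower-dimensional estimates, so $K$ and the sizes of the expressions stay bounded.

For the last statement, divide $U$ into $\sqrt m$ parts. ∎

**Lemma 11.** Let $U,W\subset\mathbb R^4$ have size at most $m$. Let $\Psi_1,\Psi_2$ be fixed finite sets of semialgebraic functions of $(u,w)$. Suppose that each function in $\Psi_1$ ignores some coordinate of $w$, and each function in $\Psi_2$ ignores some coordinate of $u$. At cost $O^*(m^{3/2})$, we can ensure that, for every pair $(u,w)$, all functions of $\Psi_1$ or all functions of $\Psi_2$ are estimated.

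*Proof.* By Lemmas 9 and 10, we may assume that each function in $\Psi_1$ has the form $y-\xi(u,x)$, where $(x,y)$ consists of three coordinates of $w$. The symmetric assumption holds for $\Psi_2$.

Peel once in $\mathbb R^3$ for each function of $\Psi_1$. By Lemma 10, this costs $O^*(m^{3/2})$. After we subdivide large sets $W_\sigma$, the pairs on which $\Psi_1$ is not fully estimated are covered by $O(D^3)$ products with sides $O(m/D)$ and $O(m/D^3)$.

In each of these products, do the same for $\Psi_2$, with the roles of $U$ and $W$ exchanged. This leaves $O(D^6)$ products with both sides $O(m/D^4)$. The cost therefore satisfies
$$T(m)\le \kappa D^6\,T(\kappa m/D^4)+O^*(m^{3/2}),$$
where $\kappa$ is independent of $D$. For large $D$, this gives $T(m)=O^*(m^{3/2})$. ∎

### 7.2 Searching with estimates

The following packing fact takes the place of a sorted order.

**Lemma 12.** Fix $\Lambda\ge1$ and a degree bound. Suppose that points $z_1,\dots,z_L\in\mathbb R^2$ and polynomials $h_1,\dots,h_L$ satisfy $h_i(z_i)\le0$ and $h_i(z_j)\in[1/\Lambda,\Lambda]$ for all $j\ne i$. Then $L=O(1)$.

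*Proof.* Replacing $h_i$ by a convex combination with the constant $1$, we may assume that $h_i(z_i)=0$. The vectors $(h_i(z_j))_j$ lie in a subspace of $\ell_\infty^L$ of bounded dimension $\delta$. They have norm at most $\Lambda$ and pairwise distances at least $1/\Lambda$. Comparing volumes of balls gives $L\le(1+2\Lambda^2)^\delta$. ∎

*Proof of Theorem 4, part 1.* The finite fibres of $V$ have bounded size. Classify the rigid triples by the lexicographic ranks of $a,b,c$ in their three fibres. This gives $O(1)$ semialgebraic classes, in each of which any two entries determine the third. We treat each class separately. Thus we may assume that membership in $V$ is equivalent to each of
$$c=f(a,b),\qquad b=\beta(a,c),\qquad a=\alpha(b,c),$$
where $f,\beta,\alpha$ are partial semialgebraic maps.

For $k=1,2$, choose polynomials in $(a,b_k,z)$ whose signs determine whether $\beta(a,z)$ is defined and has $k$th coordinate $b_k$. Let $\mathcal P_1$ be the set of all these polynomials. Define $\mathcal P_2$ symmetrically from $\alpha$. For each $s\in\{1,2\}$, the signs of $\mathcal P_s$ at $(a,b,z)$ determine whether $(a,b,z)\in V$.

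**Preprocessing.** Use Lemma 7 to determine where $f$ is defined on $A\times B$. Apply Lemma 5(b) to $A$ and $B$ with $g=n^{1/5}$. Let $U$ and $W$ be the sets of pairs $(a,a')$ and $(b,b')$ that lie in a common block. Both have size at most $n^{6/5}$. Apply Lemma 11 to
$$\Psi_s=\{P(a,b,f(a',b')),\ P(a',b',f(a,b)) : P\in\mathcal P_s\}.$$
Each function in $\Psi_1$ ignores a coordinate of $(b,b')$, and each function in $\Psi_2$ ignores a coordinate of $(a,a')$. The cost is $O^*(n^{9/5})$.

Within a pair of blocks, call $i=(a_i,b_i)$ a *candidate* if $z_i=f(a_i,b_i)$ is defined, and write $P_i(z)=P(a_i,b_i,z)$. Every unordered pair of candidates $\{i,j\}$ now has a *colour* $s\in\{1,2\}$ such that both $P_i(z_j)$ and $P_j(z_i)$ are estimated for all $P\in\mathcal P_s$.

**Searching.** For each $c\in C$, the set $\{(a,b):(a,b,c)\in V\}$ is the graph of a partial injection. Lemma 5(b) therefore leaves $O^*(n^2/g)=O^*(n^{9/5})$ searches, each asking whether some candidate in a pair of blocks has $z_i=c$. Each search maintains a set $S$ of surviving candidates. We run all searches together, in rounds.

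In one round, each unfinished search picks a uniformly random pivot $i\in S$. If $z_i=c$, the algorithm stops. Otherwise, the search removes $i$, tests the signs of all $P_i(c)$, and adds their nonzero moduli to the pool. We then apply (F6) once to the whole pool.

The pivot $i$ *eliminates* $j$ if, for some $P$ of the colour of $\{i,j\}$, one of the following holds:

- $P_i(z_j)$ and $P_i(c)$ have different signs;
- both are nonzero, and the estimate $\mu$ of $P_i(z_j)$ satisfies $\mu/|P_i(c)|\notin[1/K,K]$.

All these comparisons are known without further tests. Eliminated candidates are removed from $S$. A candidate with $z_j=c$ is never eliminated. A round costs $O^*(n^{9/5})$ tests.

**Progress.** We claim that there is a constant $L'$ such that, among any $L'$ candidates with $z_i\ne c$, one would eliminate another if chosen as pivot.

Suppose not. By Ramsey's theorem, there are arbitrarily many such candidates whose pairs all have the same colour $s$, and none of which eliminates another. For each of them, some $P\in\mathcal P_s$ has $\operatorname{sign}P_i(z_i)\ne\operatorname{sign}P_i(c)$, since $z_i\neq c$. Put
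$$h_i=\begin{cases}P_i/P_i(c)&\text{if }P_i(c)\ne0,\\ 1-P_i/P_i(z_i)&\text{if }P_i(c)=0.\end{cases}$$
Then $h_i(z_i)\le0$. Since $i$ does not eliminate $j$, we also have $h_i(z_j)\in[K^{-2},K^2]$ for $j\ne i$. This contradicts Lemma 12 and proves the claim.

If at least half of $S$ consists of solutions, the round finds one with probability at least $1/2$. Otherwise, when $|S|$ exceeds a suitable constant, the claim and Turán's theorem give $\Omega(|S|^2)$ eliminating pairs. A random pivot then eliminates $\Omega(|S|)$ candidates in expectation. When $|S|$ is bounded, removing the pivot gives the same conclusion.

Thus the expected total number of survivors decreases geometrically, counting it as zero once the algorithm stops. The expected number of rounds is $O(\log n)$. ∎

*Proof of part 2.* An infinite fibre of a complex polynomial is all of $\mathbb C$. So a non-rigid solution exists exactly when some input pair makes $H$ vanish identically in the third variable. Lemma 7 decides this with $O^*(n^{3/2})$ tests, and part 1 handles the rigid solutions. ∎

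This covers collinearity on polynomially parametrized complex curves, since the collinearity determinant is a polynomial in the three parameters.

*Proof of part 3.* Part 1 handles rigid triples. Lemma 7 finds the $O(n)$ pairs $(a,c)$ with an infinite $b$-fibre, and a second application tests these fibres against $B$. The cost is $O^*(n^{3/2})$. Infinite $a$-fibres are treated symmetrically.

Let $V'$ consist of the triples with infinite $c$-fibre, restricted to those $c\in\mathbb R^2$ for which such triples form a set of dimension at most one. By hypothesis, this restriction excludes no $c\in C$. For fixed $c$, the projections of $V'$ to the $a$-plane and the $b$-plane have dimension at most one.

Such a planar set splits, uniformly in $c$, into $O(1)$ pieces on each of which one coordinate is injective. To see this, classify the points in finite vertical fibres by their rank in the fibre. The remaining points lie on $O(1)$ vertical lines, which we treat separately.

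Consider a piece $S_c$ of the first projection on which $a_k$ is injective, and a piece $S'_c$ of the second on which $b_l$ is injective. Let $V''$ be the part of $V'$ with $a\in S_c$ and $b\in S'_c$. By injectivity, $(a,b,c)\in V''$ exactly when

- $a\in S_c$ and $b\in S'_c$; and
- $(c,a_k,b_l)$ lies in the corresponding projection of $V''$ to $\mathbb R^2\times\mathbb R\times\mathbb R$.

Lemma 7 determines the first condition for all input pairs. Theorem 2 determines the second for all input triples. The total cost is $O^*(n^{11/6})$. ∎
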